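\documentclass[12pt,a4paper]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{\indent Theorem}[section]
\newtheorem{prop}[theo]{\indent Proposition}
\newtheorem{rem}[theo]{\indent Remark}
\newtheorem{lem}[theo]{\indent Lemma}
\newtheorem{ex}[theo]{\indent Example}
\newtheorem{ass}[theo]{\indent Assumption}

\newenvironment{proof}{\noindent {\bf Proof }}
{\hfill $\bullet$ \vspace{0.25cm}}

\def\R{\mathbb{R}}
\def\1{\mathbf{1}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\L{\mathbb{L}}
\def\eps{\varepsilon}

\begin{document}

\title{A short proof of polynomial bounds in the Ergodic Theorem for one-dimensional diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a positive recurrent diffusion on $\R$, with invariant probability $\mu$, whose regeneration cycles have a moment of order $p>1$. L\"ocherbach, Loukianova and Loukianov proved polynomial deviation bounds for the time averages of $f(X)$. We give a short proof of these bounds, in the stronger form
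$$\E_\nu\left|\frac1t\int_0^tf(X_s)ds-\mu(f)\right|^p\leq \frac{K^p A(f)^p}{t^{\min(p/2,\,p-1)}},\qquad t\geq1 .$$
Here $A(f)=\|f\|_\infty$ for bounded $f$, and $A(f)=\mu(|f|)$ for $f$ supported in a given compact interval. In the first case the integral is Lipschitz in $t$, and this reduces the problem to two i.i.d.~sums of deterministic length. The second case follows from the first by one application of It\^o's formula. For $1<p<2$ the exponent is twice the original one, and it is optimal.
\begin{center}
{\bf R\'esum\'e}
\end{center}
Nous donnons une preuve courte des in\'egalit\'es de d\'eviation polynomiales de L\"ocherbach, Loukianova et Loukianov. Pour une fonction born\'ee, l'int\'egrale est lipschitzienne en temps, ce qui ram\`ene le probl\`eme \`a deux sommes i.i.d.~de longueur d\'eterministe. Le cas d'une fonction \`a support compact s'en d\'eduit par la formule d'It\^o. Pour $1<p<2$, on obtient de plus l'exposant optimal.
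\end{abstract}

{\it MSC 2020} : 60 F 25, 60 J 55, 60 J 60

\section{Introduction}

Let $X$ be a positive recurrent real-valued solution of
\begin{equation}\label{sde}
dX_t=\beta(X_t)\,dt+\sigma(X_t)\,dW_t ,
\end{equation}
with initial law $\nu$ and invariant probability $\mu$. For $f\in\L^1(\mu)$, the Ergodic Theorem says that
$$\Delta_t(f):=\frac1t\int_0^tf(X_s)ds-\mu(f)$$
tends to zero. L\"ocherbach, Loukianova and Loukianov, \cite{LLL}, quantified this convergence when the regeneration cycles of $X$ have a moment of order $p>1$ and the first regeneration time has a moment of order $p/2$. Their main result reads
\begin{equation}\label{LLLbound}
\P_\nu\left(|\Delta_t(f)|>\eps\right)\leq K\,\eps^{-p}A(f)^p\,t^{-\gamma},\qquad t\geq1,\quad 0<\eps<A(f),
\end{equation}
where $\gamma=p/2$ for $p\geq2$ and $\gamma=(p-1)/2$ for $1<p<2$. In \cite[Theorem 3.2]{LLL}, $f$ is bounded and $A(f)=\|f\|_\infty$. In \cite[Theorem 3.5]{LLL}, $f$ also has compact support, $A(f)=\mu(|f|)$, $p$ is an integer, and the first regeneration time has a moment of order $p$. The aim of this note is to give a short proof of both theorems.

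We first recall how such bounds have been obtained. For centered i.i.d.~variables they follow at once from the Marcinkiewicz--Zygmund inequality. For Markov chains one cuts the path into independent cycles, see Cl\'emen\c{c}on, \cite{Cl}, and Douc, Guillin and Moulines, \cite{DouGuiMou}. Two difficulties then arise: the number $N_t$ of cycles completed by time $t$ is random, and the cycle containing $t$ is not distributed like the others. They can be handled by the theory of stopped random walks, see Gut, \cite{Gut}. For $p=2$, {\L}atuszy\'nski, Miasojedow and Niemiro, \cite{LMN}, do this with the two Wald identities and Lorden's bound on the overshoot. Polynomial bounds under mixing conditions are given by Dedecker, Gou\"ezel and Merlev\`ede, \cite{DGM}.

In continuous time, Cattiaux and Guillin, \cite{CaGui}, use functional inequalities and mixing conditions. The closest works to ours are \cite{LLL} and its sequel by L\"ocherbach and Loukianova, \cite{LL}, which treats Harris processes by Nummelin splitting and the Fuk--Nagaev inequality. The proof in \cite{LLL} starts with a deviation theorem for $N_t$. On the event where $N_t$ is close to its mean, it applies a maximal inequality to the complete cycles and a union bound to the cycle containing $t$. For compactly supported $f$ the decomposition is carried out a second time. It then needs bounds on the integer moments of cycle integrals and an estimate of expected local times, which rests on the continuity of hitting time moments.

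None of these steps is needed. Let $\tau_n$ be the regeneration times, $\lambda$ the mean length of a cycle, and $n=\lfloor t/\lambda\rfloor$. For bounded $g$,
\begin{equation}\label{idea}
\left|\int_0^tg(X_s)ds-\int_0^{\tau_n}g(X_s)ds\right|\leq\|g\|_\infty\,|t-\tau_n| .
\end{equation}
Since $n$ is deterministic, both $\int_0^{\tau_n}g(X_s)ds$ and $\tau_n$ are ordinary i.i.d.~sums, up to an initial delay. The Marcinkiewicz--Zygmund inequality, applied to each, gives the bounded case. If $f$ is supported in an interval $I$, we subtract a multiple of $\1_I$ to make it centered. The Poisson equation then has an explicit solution which is constant on each side of $I$, and It\^o's formula reduces the second theorem to the first, applied to the single function $\1_I$.

The ingredients are classical. Replacing a random number of terms by a deterministic one is the idea of Anscombe's theorem, \cite{An}, where for i.i.d.~sums the error is controlled by Kolmogorov's maximal inequality. The use of the Poisson equation for additive functionals is standard since Bhattacharya, \cite{Bh}; for concentration of scalar diffusions see Galtchouk and Pergamenshchikov, \cite{GaP}, and Aeckerle-Willems and Strauch, \cite{AWS}. Our contribution is to observe that \eqref{idea} and the reduction to $\1_I$ suffice for \eqref{LLLbound}. They also give a little more: a bound in $\L^p$, the exponent $p-1$ for $1<p<2$, and the compactly supported case for all real $p>1$ without any additional moment condition.

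Section 2 fixes the notation and states the textbook results that we use. Section 3 contains the whole proof. Section 4, which is not needed for the proof, shows that the exponent $p-1$ is optimal and that the constant must depend on $\nu$ and, in the second theorem, on $I$.

\section{Notation, assumptions and classical tools}

The model is that of \cite{LLL}. Write $T_y=\inf\{t\geq0: X_t=y\}$, and let $\theta$ be the shift operator.

\begin{ass}\label{model}
The coefficients of \eqref{sde} are locally Lipschitz with at most linear growth, and $\sigma$ does not vanish. The solution is positive recurrent, that is, $\E_xT_y<\infty$ for all $x,y\in\R$.
\end{ass}

Then $X$ is a continuous strong Markov process. Its scale density, speed density and invariant probability are
$$S'(x)=\exp\left(-\int_0^x\frac{2\beta(y)}{\sigma^2(y)}dy\right),\qquad m(x)=\frac2{\sigma^2(x)S'(x)},\qquad \mu(dx)=\frac{m(x)}M\,dx,$$
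where $M=\int_\R m(x)dx<\infty$, see \cite[Chapter II]{BS}.

Fix $a<b$. Let $R=T_b+T_a\circ\theta_{T_b}$ be the first visit to $a$ after a visit to $b$, and put
$$\lambda=\E_aR\in\,]0,\infty[,\qquad \tau_0=T_a,\qquad \tau_k=\tau_{k-1}+R\circ\theta_{\tau_{k-1}}\quad(k\geq1).$$
These stopping times are almost surely finite, and $X_{\tau_k}=a$. By the strong Markov property, for any initial law and any bounded measurable $g$, the pairs
\begin{equation}\label{cycles}
\left(\tau_k-\tau_{k-1},\ \int_{\tau_{k-1}}^{\tau_k}g(X_s)ds\right),\qquad k\geq1,
\end{equation}
are i.i.d., with the law of $(R,\int_0^Rg(X_s)ds)$ under $\P_a$.

Fix a real number $p>1$, write $\|\cdot\|_p$ for the norm of $\L^p(\P_\nu)$, and set
$$\kappa=\max(1/2,\,1/p)<1,\qquad \alpha=p(1-\kappa)=\min(p/2,\,p-1).$$

\begin{ass}\label{moments}
$r:=(\E_aR^p)^{1/p}<\infty$ and $\E_\nu T_a^{\alpha}<\infty$.
\end{ass}

We use three classical results. Below, $c_p$ depends only on $p$.

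\begin{enumerate}
\item The Marcinkiewicz--Zygmund inequality, \cite[Section 10.3]{CT}, states that $\|\sum Y_k\|_p\leq c_p\|(\sum Y_k^2)^{1/2}\|_p$ for finitely many independent centered variables. If they are i.i.d., it gives
\begin{equation}\label{MZ}
\|Y_1+\dots+Y_n\|_p\leq c_p\,n^{\kappa}\,\|Y_1\|_p .
\end{equation}
Indeed, use the triangle inequality in $\L^{p/2}$ when $p\geq2$, and $(\sum Y_k^2)^{p/2}\leq\sum|Y_k|^p$ when $p<2$.

\item By the Burkholder--Davis--Gundy inequality, \cite[Chapter IV, Section 4]{RY}, a progressively measurable process $H$ bounded by a constant $B$ satisfies
\begin{equation}\label{BDG}
\left\|\int_0^tH_s\,dW_s\right\|_p\leq c_p\,B\sqrt t .
\end{equation}

\item It\^o's formula holds for $u\in C^1(\R)$ with $u'$ locally absolutely continuous, and for any Borel version of $u''$:
\begin{equation}\label{Ito}
u(X_t)-u(X_0)=\int_0^t(\sigma u')(X_s)dW_s+\int_0^t\left(\tfrac12\sigma^2u''+\beta u'\right)(X_s)ds .
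\end{equation}
See \cite[Chapter VI, Theorem 1.5 and Corollary 1.6]{RY}.
\end{enumerate}

\section{The deviation inequalities}

Assumption \ref{model} is in force throughout this section. We begin with an inequality which holds path by path, deduce from it the bounded case, and deduce from that the compactly supported case.

\subsection{Comparison with a deterministic number of cycles}

\begin{lem}\label{path}
Let $g$ be bounded and measurable, let $t>0$ and $n=\lfloor t/\lambda\rfloor$. Put
$$U=\int_{\tau_0}^{\tau_n}g(X_s)ds,\qquad V=\tau_n-\tau_0-n\lambda .$$
Then
$$\left|\int_0^tg(X_s)ds\right|\leq|U|+\|g\|_\infty\Big(|V|+\lambda+2\,(T_a\wedge t)\Big).$$
\end{lem}

\begin{proof}
If $T_a\geq t$, the left-hand side is at most $\|g\|_\infty t=\|g\|_\infty(T_a\wedge t)$. If $T_a<t$, write $\int_0^t=\int_0^{\tau_0}+\int_{\tau_0}^{\tau_n}+\int_{\tau_n}^t$. The first and last integrals together are at most $\|g\|_\infty(T_a+|\tau_n-t|)$ in absolute value, and
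$$|\tau_n-t|=|V+T_a+n\lambda-t|\leq|V|+T_a+\lambda .$$
\end{proof}

\subsection{Rate of convergence for bounded functions}

\begin{theo}\label{bounded}
Under Assumptions \ref{model} and \ref{moments}, for every bounded measurable $f$, every $t\geq1$ and every $\eps>0$,
$$\eps^p\,\P_\nu\left(|\Delta_t(f)|\geq\eps\right)\leq\E_\nu|\Delta_t(f)|^p\leq K^p\,\|f\|_\infty^p\,t^{-\alpha},$$
where $K=6c_p\,r\lambda^{-\kappa}+2\lambda+4(\E_\nu T_a^\alpha)^{1/p}$.
\end{theo}

\begin{proof}
Put $c=\lambda^{-1}\E_a\int_0^Rf(X_s)ds$ and $g=f-c$, so that $\|g\|_\infty\leq2\|f\|_\infty$. By \eqref{cycles}, each of the variables $U$ and $V$ of Lemma \ref{path} is a sum of $n\leq t/\lambda$ centered i.i.d.~terms. The $\L^p$ norm of a term is at most $\|g\|_\infty r$ for $U$, and at most $r+\lambda\leq2r$ for $V$. Hence Lemma \ref{path} and \eqref{MZ} give, for any initial law,
\begin{equation}\label{key}
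\left\|\int_0^tf(X_s)ds-ct\right\|_p\leq2\|f\|_\infty\Big(3c_p\,r\,(t/\lambda)^\kappa+\lambda+2\|T_a\wedge t\|_p\Big).
\end{equation}

To identify $c$, apply \eqref{key} with initial law $\mu$. By invariance and Jensen's inequality, the left-hand side is at least $t|\mu(f)-c|$. The right-hand side is $o(t)$ as $t\to\infty$, because $\kappa<1$ and $\|(T_a/t)\wedge1\|_p\to0$ by dominated convergence. Thus $c=\mu(f)$.

Now apply \eqref{key} with initial law $\nu$. From $T_a\wedge t\leq t^\kappa T_a^{1-\kappa}$ we get $\|T_a\wedge t\|_p\leq t^\kappa(\E_\nu T_a^\alpha)^{1/p}$. For $t\geq1$ this yields $\|\Delta_t(f)\|_p\leq K\|f\|_\infty t^{\kappa-1}$, which is the moment bound. The other inequality is Markov's.
\end{proof}

\subsection{Rate of convergence for compactly supported functions}

\begin{theo}\label{compact}
Let $I$ be a compact interval of length $|I|>0$. Under Assumptions \ref{model} and \ref{moments}, for every $f\in\L^1(\mu)$ vanishing outside $I$, every $t\geq1$ and every $\eps>0$,
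$$\eps^p\,\P_\nu\left(|\Delta_t(f)|\geq\eps\right)\leq\E_\nu|\Delta_t(f)|^p\leq K_I^p\,\mu(|f|)^p\,t^{-\alpha}.$$
Here $K_I=K/\mu(I)+D\,(|I|+c_p\max_I|\sigma|)$, with $D=2M\max_IS'$ and $K$ as in Theorem \ref{bounded}.
\end{theo}

\begin{proof}
Put $\varphi=\1_I/\mu(I)$ and $h=f-\mu(f)\varphi$. Then $h$ vanishes outside $I$, $\mu(h)=0$, $\mu(|h|)\leq2\mu(|f|)$, and
\begin{equation}\label{split}
\Delta_t(f)=\mu(f)\,\Delta_t(\varphi)+\frac1t\int_0^th(X_s)ds .
\end{equation}
By Theorem \ref{bounded}, the first term has $\L^p$ norm at most $\mu(|f|)\,K\,t^{\kappa-1}/\mu(I)$.

For the second term, let $u$ be a primitive of
$$u'(x)=S'(x)\int_{-\infty}^xh(y)m(y)dy .$$
Since $\mu(h)=0$, the function $u'$ vanishes outside $I$, and $|u'|\leq D\mu(|f|)$. In particular $|u(X_t)-u(X_0)|\leq D|I|\mu(|f|)$. Moreover $u'$ is absolutely continuous. From $S''=-2\beta S'/\sigma^2$ and $S'm=2/\sigma^2$ we see that $2(h-\beta u')/\sigma^2$ is a version of $u''$. So \eqref{Ito} reads
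$$\int_0^th(X_s)ds=u(X_t)-u(X_0)-\int_0^t(\sigma u')(X_s)dW_s ,$$
and \eqref{BDG} gives
$$\left\|\int_0^th(X_s)ds\right\|_p\leq D\,\mu(|f|)\left(|I|+c_p\sqrt t\,\max_I|\sigma|\right).$$
As $1\leq\sqrt t\leq t^\kappa$, inserting both bounds in \eqref{split} yields $\|\Delta_t(f)\|_p\leq K_I\,\mu(|f|)\,t^{\kappa-1}$. Markov's inequality finishes the proof.
\end{proof}

\begin{rem}\label{compare}
Theorems \ref{bounded} and \ref{compact} contain Theorems 3.2 and 3.5 of \cite{LLL}. In the notation of that paper, $R_1=R$ and $\E_\nu(R_2-R_1)^p=\E_aR^p$. Both theorems there assume that this quantity is finite and that $\E_\nu R^{p/2}<\infty$, at least. Since $T_a\leq R$ and $\alpha\leq p/2$, Assumption \ref{moments} follows. Finally, $\alpha\geq\gamma$ in \eqref{LLLbound}. For the dependence of the constant on $I$ and $\nu$, see Remark \ref{constants}.
\end{rem}

\begin{rem}
The abstract of \cite{LLL} assumes instead that $\E_xT_a^p<\infty$ for all $x$ and $\E_\nu T_a^{p/2}<\infty$. This is covered too. In the definition of $R$, replace $T_b$ by the exit time $T$ from $]a-1,a+1[$; the proofs are unchanged. Since $\sup_x\E_xT<\infty$, see \cite[Section 5.5]{KS}, the Markov property shows that $T$ has a geometric tail. Hence
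$$\E_aR^p\leq2^{p-1}\left(\E_aT^p+\E_{a-1}T_a^p+\E_{a+1}T_a^p\right)<\infty .$$
\end{rem}

\section{On the exponent and the constants}

A single long cycle is enough to produce a deviation. This gives the following lower bound.

\begin{prop}\label{lower}
Under Assumption \ref{model}, let $f=\1_{]a,\infty[}$ and $\eps=(1-\mu(f))/3$. Then for all $t>0$,
$$\P_a\left(|\Delta_t(f)|>\eps\right)\geq\frac12\left\lfloor\frac{\eps t}{2\lambda}\right\rfloor\P_b(T_a>t).$$
\end{prop}

\begin{proof}
Let $\rho_k$ be the first visit to $b$ after $\tau_{k-1}$, and $E_k=\{\rho_k\leq\eps t,\ \tau_k-\rho_k>t\}$. These events are disjoint, since $E_k$ forces $\rho_j>t$ for $j>k$. On $E_k$ the path stays above $a$ during $[\eps t,t]$, so $\Delta_t(f)\geq1-\eps-\mu(f)=2\eps$. By the strong Markov property, $\P_a(E_k)=\P_a(\rho_k\leq\eps t)\,\P_b(T_a>t)$. For $k\leq\eps t/(2\lambda)$ we have $\E_a\rho_k\leq k\lambda\leq\eps t/2$, whence $\P_a(\rho_k\leq\eps t)\geq1/2$. Summing over these $k$ proves the claim.
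\end{proof}

\begin{ex}
Take $\sigma=1$ and $\beta(x)=-\vartheta x/(1+x^2)$ with $\vartheta>1/2$. For $x\neq y$, the moment $\E_xT_y^q$ is finite if $q<\vartheta+1/2$ and infinite if $q>\vartheta+1/2$, see \cite{BR} and \cite[Sections 4 and 5]{LLL}. Given $\gamma>p-1$, choose $\vartheta$ with $p<\vartheta+1/2<\gamma+1$. Then Assumption \ref{moments} holds for $\nu=\delta_a$. By Proposition \ref{lower}, a deviation bound of order $t^{-\gamma}$ would give $\P_b(T_a>t)=O(t^{-\gamma-1})$, and so $\E_bT_a^q<\infty$ for all $q<\gamma+1$, which is false.

Thus our exponent is optimal for $1<p\leq2$. In particular, the rate $t^{-p/2}$ displayed in the abstract of \cite{LLL} requires $p\geq2$, as in the theorems of that paper.
\end{ex}

\begin{rem}\label{constants}
The constant of \cite[Theorem 3.5]{LLL} is written $K(l,p,X)$ and is said not to depend on $f$. Its proof makes it depend on the support of $f$ and on $\nu$, through Lemma 2.6 and Theorem 3.1 of that paper. The statement has to be read in this way, because neither dependence can be removed.

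Indeed, take $f=\1_{[y,y+1]}$ and $\eps=\mu(f)/2$. If $X$ avoids $[y,y+1]$ up to time $t$, then $|\Delta_t(f)|>\eps$. For fixed $t$ and $\nu$, this event has probability tending to $1$ as $y\to\infty$. The same holds for fixed $t$ and $y$ when $\nu=\delta_x$ and $x\to\infty$. To see this, note that by linear growth $e^{-Ct}(1+X_t^2)^{-1}$ is a supermartingale for some $C>0$, so that $\P_x(T_z\leq t)\leq e^{Ct}(1+z^2)/(1+x^2)$. A constant $K$ in \eqref{LLLbound} which is uniform in the support, or in $\nu$, would therefore satisfy $1\leq2^pKt^{-\gamma}$ for all $t\geq1$. This is impossible.
\end{rem}

\begin{rem}
For $p\geq2$, Lemma \ref{path} also gives, in the present setting, the bound of \cite{LL}: if $\E_aR^p<\infty$, $\E_\nu T_a^{p-1}<\infty$ and $\|f\|_\infty\leq1$, then
$$\P_\nu(|\Delta_t(f)|>\eps)\leq C\,(\eps^2t)^{1-p}.$$
It is enough to replace \eqref{MZ} by the Fuk--Nagaev inequality, \cite{FN}, which states for centered i.i.d.~variables that
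$$\P(|Y_1+\dots+Y_n|>z)\leq C_p\,n z^{-p}\,\E|Y_1|^p+2\exp\left(-\frac{z^2}{C_p\,n\,\E Y_1^2}\right).$$
We may assume $\eps\leq2$ and $\eps t\geq8\lambda$, the bound being trivial otherwise for $C$ large. By Lemma \ref{path} with $g=f-\mu(f)$, the event $|\Delta_t(f)|>\eps$ then forces one of $|U|$, $2|V|$, $4T_a$ to exceed $\eps t/4$. Its probability is at most a constant times $t^{1-p}\eps^{-p}+e^{-c'\eps^2t}+(\eps t)^{1-p}$ for some $c'>0$, and each term is $O((\eps^2t)^{1-p})$.
\end{rem}

\end{document}
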